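# Set-theoretical solutions to the Yang-Baxter relation from counting factorizations of matrix polynomials and θ-functions

Claude

*Autonomous unpublished manuscript*

## Introduction

A set-theoretical solution to the Yang-Baxter relation is a map $R:U\times U\to U\times U$ such that
$$R^{12}R^{13}R^{23}=R^{23}R^{13}R^{12}$$
on $U\times U\times U$. The problem of finding such maps goes back to Drinfeld [1]; see [4] for a survey. In [2] (see also [3]) Odesskii obtained birational solutions, together with local actions of symmetric groups, from the following theorem.

*Let $f$ be a generic monic $m\times m$ matrix polynomial of degree $n$, or a generic $m\times m$ matrix θ-function of order $n$. Then every distribution of the $mn$ zeros of $\det f$ into $n$ numbered groups of $m$ is realized by a unique factorization of $f$ into first order factors.*

For θ-functions, uniqueness is up to scalars and for fixed multipliers of the factors.

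The argument of [2] recovers the factors one at a time from the kernels of $f$ at the zeros. For polynomials this is the classical method [5]; related factorizations appear in [6, 7], and for elliptic Lax matrices in [8]. The argument needs an interpolation theorem for functions with prescribed kernels, and it needs the kernels to be in general position at every step. For θ-functions, [2] asserts the first point without details and does not discuss the second.

In this paper we prove the theorem without kernels, interpolation or a construction of the factors. There are three steps, the same in both cases.

1. By Liouville's theorem, each distribution is realized at most once.
2. For one explicit $f$, built from $mn$ *commuting* matrices with one zero each, every distribution is realized by regrouping these matrices.
3. Multiplication maps between varieties of equal dimension, so these factorizations survive when $f$ is perturbed.

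The gain is mainly in the elliptic case, since for polynomials the classical proof is also short.

The ingredients are not new. Step 1 is the usual uniqueness argument for Riemann-Hilbert problems (compare [6, Theorem 2.1]), and step 3 is the principle of conservation of number. The commuting matrices of §2 are special cases of the cyclic Lax matrices of geometric crystals (see [4]). Those of §3 are suggested by the description of stable bundles on an elliptic curve as direct images of line bundles [9], although no result on bundles is used. I have not seen these ingredients combined to prove the theorem. The passage from unique factorization to the Yang-Baxter relation follows [2].

In **§1** we fix the terminology and prove the counting principle. In **§2** we treat matrix polynomials, and in **§3** matrix θ-functions.

## §1. Basic definitions and a counting principle

Let $\mu$ be a birational automorphism of $U\times U$. Put $\sigma_1=\mu\times\mathrm{id}$ and $\sigma_2=\mathrm{id}\times\mu$.

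**Definition** ([2]). *The map $\mu$ is a twisted transposition if*
$$\sigma_1^2=\sigma_2^2=\mathrm{id},\qquad \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2. \tag{1}$$

In this case $\mu$ followed by the flip $(u,v)\mapsto(v,u)$ satisfies the Yang-Baxter relation.

Cut $\{1,\dots,mN\}$ into $N$ consecutive blocks of length $m$, one for each factor of a product $\overline U^N$. A birational action of $S_{mN}$ on $\overline U^N$ is *local* if each transposition $(i,i+1)$ involves only the one or two factors whose blocks contain $i$ and $i+1$.

A *partition* of a set of $mn$ elements will always mean an ordered partition $(A_1,\dots,A_n)$ into subsets of $m$ elements. Varieties are complex and quasi-projective, and "generic" means "in a dense Zariski open subset".

We use Chow's theorem, that a closed analytic subset of a projective variety is algebraic, and the following textbook facts.

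**(A)** Let $p$ be a holomorphic map between complex manifolds of equal dimension, and let $y$ be isolated in its fibre. Then $p$ maps each neighbourhood of $y$ onto a neighbourhood of $p(y)$ [10, Chapter 5].

**(B)** For a dominant regular map $Y\to X$ of irreducible varieties of equal dimension, the generic fibre has $[\mathbb C(Y):\mathbb C(X)]$ points [11, Proposition 7.16].

**(C)** If a locally closed subvariety $G\subset X\times X'$ projects injectively onto a dense subset of $X$, then it is generically the graph of a rational map. This is (B) applied to the components of $G$.

**Proposition 1.** *Let $p:Y\to X$ be a regular map of smooth irreducible varieties of equal dimension, and let $K\geq1$. If the generic fibre has at most $K$ points and some fibre has exactly $K$ points, then the generic fibre has exactly $K$ points.*

**Proof.** Take disjoint neighbourhoods of the $K$ points of the special fibre. By (A) their images contain a common ball $W$, so every fibre over $W$ has at least $K$ points. A ball is Zariski dense. Hence $p$ is dominant, and the number in (B) is at least $K$. ∎

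## §2. Set-theoretical solution from counting factorizations of matrix polynomials

Let $P_n$ be the affine space of monic polynomials of degree $n$ in $t$ with coefficients in $\mathrm{Mat}_m$. Its dimension is $m^2n$. Write $S(f)$ for the set of roots of $\det f$.

A generic $f\in P_n$ has $\#S(f)=mn$, since this condition is open and holds for a suitable diagonal $f$. If such an $f$ equals $f_1\cdots f_n$ with $f_\alpha\in P_1$, then taking determinants shows that $(S(f_1),\dots,S(f_n))$ is a partition of $S(f)$.

**Proposition 2.** *For generic $f\in P_n$ and every partition $(A_1,\dots,A_n)$ of $S(f)$ there is exactly one factorization $f=f_1\cdots f_n$ with $f_\alpha\in P_1$ and $S(f_\alpha)=A_\alpha$.*

**Proof.** *Uniqueness.* Let $f_1\cdots f_n=g_1\cdots g_n$ be two factorizations with the same partition, and put
$$h=g_1^{-1}f_1=(g_2\cdots g_n)(f_2\cdots f_n)^{-1}. \tag{2}$$
The first expression has no poles outside $A_1$, and the second has none in $A_1$. So $h$ is entire. Since $h\to1$ at infinity, $h=1$. Cancel $f_1=g_1$ and repeat.

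*An example.* Let $v_1,\dots,v_m$ be the standard basis of $\mathbb C^m$. Define a matrix $s=s(t)$ by
$$sv_j=v_{j+1}\quad(j<m),\qquad sv_m=tv_1 .$$
Then $s^m=t$ and $\det(s-x)=\pm(t-x^m)$ for $x\in\mathbb C$. For $0\leq k<m$ the matrix $s^k$ has degree at most one in $t$, and $t$ occurs only above the diagonal. Hence a product of $m$ matrices of the form $s-x$ equals $u(t-b)$, where $u,b$ are constant and $u$ is unitriangular.

Choose $x_1,\dots,x_{mn}$ with distinct $m$-th powers and put
$$F=(s-x_1)\cdots(s-x_{mn}).$$
These factors commute. So for any partition of $\{x_i^m\}$ we can regroup them to get
$$F=u_1(t-b_1)\cdots u_n(t-b_n),\qquad S(t-b_\alpha)=A_\alpha.$$
Move the $u_\alpha$ to the left by the rule $(t-b)u=u(t-u^{-1}bu)$, which preserves the roots. The matrix $u_0=u_1\cdots u_n$ is the leading coefficient of $F$, so it does not depend on the partition. Thus $f_0=u_0^{-1}F\in P_n$ has a factorization for every partition.

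*Counting.* Multiplication $P_1^n\to P_n$ is a regular map between affine spaces of dimension $m^2n$. Let $K=(mn)!/(m!)^n$ be the number of partitions. The generic fibre has at most $K$ points, and the fibre over $f_0$ has exactly $K$. By Proposition 1 a generic $f$ has $K$ factorizations, one for each partition. ∎

Let $U=P_1\cong\mathrm{Mat}_m$. Let $\overline U$ be the variety of elements of $U$ with $m$ distinct roots and an ordering of these roots. It is a finite covering of an open subset of $U$.

**Proposition 3.** *The conditions*
$$\mu(f,g)=(f',g'),\qquad f'g'=fg,\qquad S(f')=S(g),\quad S(g')=S(f) \tag{3}$$
*define a twisted transposition on $U$. Permuting the $mN$ roots while keeping the product $f_1\cdots f_N$ fixed defines a local action of $S_{mN}$ on $\overline U^N$.*

**Proof.** Call $(f_1,\dots,f_N)$ good if its product lies in the open set given by Proposition 2. Good tuples form a nonempty, hence dense, Zariski open subset of $U^N$.

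Every redistribution of the roots of a good tuple is realized by exactly one tuple with the same product, and that tuple is again good. So $S_{mN}$ acts on the good part of $\overline U^N$. Likewise $S_N$ acts on the good part of $U^N$ by permuting the sets $S(f_\alpha)$. These maps have algebraic graphs, so they and their inverses are rational by (C).

Suppose that a permutation moves only the roots of one factor, or of two adjacent factors. For a generic tuple we can realize it by refactoring that part of the product and leaving the rest unchanged. By uniqueness, this is how it acts. This proves locality. It also shows that $(1,2),(2,3)\in S_3$ act on $U^3$ as $\sigma_1,\sigma_2$, which gives (1). ∎

**Remark.** The formula for $\mu$ found in [2] can now be checked directly. For generic $a_1,a_2$ the linear equation $a_2\Lambda-\Lambda a_1=1$ has a unique solution, and it is invertible. Indeed, these conditions are open and hold for diagonal matrices with disjoint spectra. Put
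$$b_1=a_1+\Lambda^{-1}=\Lambda^{-1}a_2\Lambda,\qquad b_2=a_2-\Lambda^{-1}=\Lambda a_1\Lambda^{-1}.$$
Then $b_1+b_2=a_1+a_2$ and $b_1b_2-a_1a_2=\Lambda^{-1}(a_2\Lambda-\Lambda a_1-1)\Lambda^{-1}=0$. Hence $\mu(t-a_1,t-a_2)=(t-b_1,t-b_2)$.

## §3. Set-theoretical solution from counting factorizations of matrix θ-functions

Fix $\Gamma=\mathbb Z+\mathbb Z\tau$ with $\operatorname{Im}\tau>0$, and a primitive $m$-th root of unity $\varepsilon$. Define $\gamma_1v_j=\varepsilon^jv_j$ and $\gamma_2v_j=v_{j+1}$ for $j\in\mathbb Z/m\mathbb Z$, so that $\gamma_1\gamma_2=\varepsilon\gamma_2\gamma_1$. For $n\geq0$ and $c\in\mathbb C$, let $\Theta_{n,c}$ be the space of entire functions $f:\mathbb C\to\mathrm{Mat}_m$ with
$$f(z+1)=\gamma_1^{-1}f(z)\gamma_1,\qquad f(z+\tau)=e^{-2\pi i(nz-c)}\gamma_2^{-1}f(z)\gamma_2. \tag{4}$$
This is the space $M\Theta_{n,m,c}(\Gamma)$ of [2], with the variable multiplied by $m$. Both indices add under multiplication, and $f(z-x)\in\Theta_{n,c+nx}$ for $f\in\Theta_{n,c}$. Write $S(f)\subset\mathbb C/\Gamma$ for the set of zeros of $\det f$.

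We first record the standard properties of these spaces.

**Proposition 4.** *Let $n\geq1$.*

1. *$\dim\Theta_{n,c}=m^2n$.*
2. *If $f\in\Theta_{n,c}$ and $\det f\not\equiv0$, then $\det f$ has $mn$ zeros in $\mathbb C/\Gamma$, counted with multiplicity, and their sum is $mc+mn/2$.*
3. *$\Theta_{0,0}$ consists of the constant scalars. For each $\delta\in\frac1m\Gamma$ there is an everywhere invertible $h_\delta\in\Theta_{0,\delta}$.*

**Proof.** 1. Since $f$ has period $m$, we can write $f=\sum_k a_ke^{2\pi ikz/m}$. Equations (4) become
$$\gamma_1^{-1}a_k\gamma_1=e^{2\pi ik/m}a_k,\qquad a_{k+mn}=e^{2\pi i(k\tau/m-c)}\gamma_2a_k\gamma_2^{-1}.$$
The first confines $a_k$ to one cyclic diagonal. This is an $m$-dimensional space, which depends only on $k$ modulo $m$ and is preserved by conjugation with $\gamma_2$. The second determines all coefficients from $a_0,\dots,a_{mn-1}$. The resulting coefficients have Gaussian decay, so the series always converges.

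2. The function $D=\det f$ satisfies $D(z+1)=D(z)$ and $D(z+\tau)=e^{-2\pi i(mnz-mc)}D(z)$. Integrate $D'/D$ and $zD'/D$ around a period parallelogram.

3. An element of $\Theta_{0,0}$ is $m\Gamma$-periodic, hence constant. It commutes with $\gamma_1$ and $\gamma_2$, hence is scalar. For $\delta=(a+b\tau)/m$ take $h_\delta=e^{2\pi ibz/m}\gamma_1^k\gamma_2^l$, where $\varepsilon^{-k}=e^{2\pi ia/m}$ and $\varepsilon^{-l}=e^{2\pi ib/m}$. ∎

Let $f\in\Theta_{n,c}$ and $\#S(f)=mn$. A *type* for $f$ is a partition $(A_1,\dots,A_n)$ of $S(f)$ together with complex numbers $c_1,\dots,c_n$ such that
$$c_1+\dots+c_n=c,\qquad \sum_{\lambda\in A_\alpha}\lambda\equiv mc_\alpha+\frac m2\pmod\Gamma .$$
By Proposition 4, every factorization $f=f_1\cdots f_n$ with $f_\alpha\in\Theta_{1,c_\alpha}$ has a type, with $A_\alpha=S(f_\alpha)$. Every partition extends to a type: each of $c_1,\dots,c_{n-1}$ ranges over a coset of $\frac1m\Gamma$, and the congruence for $c_n$ then holds automatically.

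For $\delta\in\frac1m\Gamma$ the substitution
$$(f_\alpha,f_{\alpha+1})\mapsto(f_\alpha h_\delta,\;h_\delta^{-1}f_{\alpha+1}) \tag{5}$$
preserves the product and the partition, and adds $(\delta,-\delta)$ to $(c_\alpha,c_{\alpha+1})$. So if one type with a given partition is realized, then all of them are.

**Proposition 5.** *Let $n\geq1$ and $c\in\mathbb C$. A generic $f\in\Theta_{n,c}$ has $\#S(f)=mn$. For every type it has a factorization $f=f_1\cdots f_n$ with $f_\alpha\in\Theta_{1,c_\alpha}$ and $S(f_\alpha)=A_\alpha$, and the $f_\alpha$ are unique up to constant scalar factors.*

**Proof.** *Uniqueness.* For two factorizations of the same type, the function $h$ in (2) is entire for the same reason as before. It lies in $\Theta_{0,0}$, so it is a scalar. Cancel and repeat. This step uses only $\#S(f)=mn$.

*An example.* Let $s(z)$ be the diagonal matrix with entries
$$\theta_j(z)=\sum_{k\equiv j\ (\mathrm{mod}\ m)}\exp\frac{2\pi i}{m}\Big(kz+\frac{k(k-1)}2\tau\Big),\qquad j\in\mathbb Z/m\mathbb Z .$$
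From the series,
$$\theta_j(z+1)=e^{2\pi ij/m}\theta_j(z),\qquad\theta_j(z+\tau)=e^{-2\pi iz/m}\theta_{j+1}(z).$$
Therefore
$$s(z-x_1)\cdots s(z-x_m)\in\Theta_{1,(x_1+\dots+x_m)/m}. \tag{6}$$
In particular $(\det s)^m$ has $m$ zeros modulo $\Gamma$, counted with multiplicity. So $\det s$ has a single simple zero $\rho$ modulo $\Gamma$.

Choose $x_1,\dots,x_{mn}$ distinct modulo $\Gamma$ and with sum $mc$, and put
$$f_0=s(z-x_1)\cdots s(z-x_{mn})\in\Theta_{n,c}.$$
Then $S(f_0)=\{x_i+\rho\}$ has $mn$ elements. The factors commute, so by (6) regrouping them realizes every partition. By (5), $f_0$ has a factorization of every type.

*Counting.* Let $X=\mathbb P(\Theta_{n,c})$. The pairs $(f,z)$ with $\det f(z)=(\det f)'(z)=0$ form a closed subvariety of $X\times\mathbb C/\Gamma$. Its projection to $X$ is closed and misses $f_0$. Hence $\#S(f)=mn$ for generic $f$.

Put $V=(\mathbb C/m\Gamma)\times\mathbb P(\Theta_{1,0})$. We write a factor $f_\alpha\in\Theta_{1,c_\alpha}$ as $g_\alpha(z-c_\alpha)$ with $g_\alpha\in\Theta_{1,0}$, and record it as the point $(c_\alpha,g_\alpha)$ of $V$. The equation $\sum c_\alpha\equiv c$ defines a smooth irreducible projective variety $Z\subset V^n$, and
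$$\dim Z=(n-1)+n(m^2-1)=m^2n-1=\dim X .$$
Let $Y\subset Z$ be the open subset where all $\det g_\alpha\not\equiv0$. It is nonempty by the example. Define
$$p:Y\to X,\qquad p=g_1(z-c_1)\cdots g_n(z-c_n),$$
using representatives $c_\alpha\in\mathbb C$ with sum exactly $c$.

The choice of representatives does not matter. By (4), adding $m(a+b\tau)$ to $c_\alpha$ multiplies the factor by a nonzero constant times $e^{2\pi imbz}$, and these exponentials cancel when the sum is unchanged. So $p$ is holomorphic. The condition that the product belong to $\mathbb Cf$ defines a closed analytic subset of $Z\times X$, which is algebraic by Chow's theorem. Thus $p$ is rational by (C). Being holomorphic on a smooth variety, it is regular.

If $\#S(f)=mn$, then the number of types for $f$, with the $c_\alpha$ taken modulo $m\Gamma$, is
$$K=m^{4(n-1)}\,(mn)!/(m!)^n .$$
By uniqueness, $p^{-1}(f)$ has one point for each realized type. So the generic fibre has at most $K$ points, and the fibre over $f_0$ has exactly $K$. By Proposition 1, all types are realized for generic $f$. ∎

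Let $U=\bigsqcup_{c\in\mathbb C}\mathbb P(\Theta_{1,c})\cong\mathbb C\times\mathbb P(\Theta_{1,0})$. Let $\overline U$ consist of the elements $f\in\mathbb P(\Theta_{1,c})$, $c\in\mathbb C$, with $\#S(f)=m$, together with an ordered list $\lambda_1,\dots,\lambda_m\in\mathbb C$ of representatives of $S(f)$ such that
$$\lambda_1+\dots+\lambda_m=mc+m/2. \tag{7}$$
The manifold $U$ covers the variety $V$. Taking $c$ modulo $m\Gamma$ and the $\lambda_i$ modulo $m^2\Gamma$, we see that $\overline U$ covers a variety $\overline V$, which is a finite covering of an open subset of $V$. The maps below are birational in the sense that they lift birational maps of powers of $V$ and $\overline V$. In particular, they are meromorphic.

**Proposition 6.** *Conditions (3), with the parameters $c$ of the two factors interchanged, define a twisted transposition on $U$. Permuting the $mN$ numbers $\lambda_i$ while keeping the product fixed defines a local action of $S_{mN}$ on $\overline U^N$. Here products are compared up to constant scalars.*

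**Proof.** Consider a tuple $(f_1,\dots,f_N)$ with $mN$ distinct zeros. A permutation of the pairs $(S(f_\alpha),c_\alpha)$ prescribes a new type for the product. By (7), so does a permutation of the $\lambda_i$.

Let $G$ be the set of pairs of such tuples, in $V^N\times V^N$ or $\overline V^N\times\overline V^N$, whose data differ by the given permutation and whose products agree. Products are computed with representatives having equal sums $\sum c_\alpha$. As above, $G$ is a locally closed subvariety by Chow's theorem.

The first projection of $G$ is injective by uniqueness. Its image is dense, because for each value of $c=\sum c_\alpha$ it contains the tuples whose product is generic in the sense of Proposition 5. By (C), $G$ defines a rational map. The group law, locality and relations (1) now follow from uniqueness exactly as in Proposition 3. ∎

**Remark.** In [2] the parameters $c_\alpha$ of the new factors are left implicit. They must be specified, because for $m>1$ the substitution (5) changes the factors without changing their product or their zeros. This is the reason for types and for condition (7). Nothing is lost by this: Proposition 5 shows that the factorizations of a generic $f$ with a given partition form a single class under rescaling and the substitutions (5).

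## References

1. V. Drinfeld, On some unsolved problems in quantum group theory, Lecture Notes in Math. 1510 (1992), 1–8.
2. A. Odesskii, Set-theoretical solutions to the Yang-Baxter Relation from factorization of matrix polynomials and θ-functions, arXiv:math/0205051.
3. A. Odesskii, Local action of the symmetric group and the twisted Yang-Baxter relation, arXiv:math/0110268.
4. A. P. Veselov, Yang-Baxter maps: dynamical point of view, arXiv:math/0612814.
5. I. Gohberg, P. Lancaster and L. Rodman, Matrix Polynomials, Academic Press, 1982.
6. A. Borodin, Isomonodromy transformations of linear systems of difference equations, arXiv:math/0209144.
7. A. Shapiro, Poisson geometry of monic matrix polynomials, arXiv:1405.3909.
8. F. Soloviev, Quadratic algebras and integrable chains, arXiv:0811.3784.
9. T. Oda, Vector bundles on an elliptic curve, Nagoya Math. J. 43 (1971), 41–72.
10. P. Griffiths and J. Harris, Principles of Algebraic Geometry, Wiley, 1978.
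11. J. Harris, Algebraic Geometry: A First Course, Graduate Texts in Math. 133, Springer, 1992.
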